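# A Cubic Gap for Conjugacy Separability Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugacy separability growth $\mathrm{Conj}_G(n)$ records how large a finite quotient of $G$ must be to tell apart two conjugacy classes with representatives of length at most $n$. It is polylogarithmic for virtually abelian groups and at least cubic for all other finitely generated nilpotent groups. We show that this gap extends far beyond nilpotent groups. If a finitely generated group has no non-abelian free subgroup, for instance if it is amenable, and $\mathrm{Conj}_G(n)\preceq n^\alpha$ for some $\alpha<3$, then it is virtually abelian. The exponent $3$ is optimal. For arbitrary finitely generated groups the same conclusion holds when $\alpha<3/2$. The main tool is a structure theorem for groups of polynomial residual finiteness growth without free subgroups.

## 1 Introduction

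There are two classical ways to approximate a group by its finite quotients. Residual finiteness asks that distinct elements stay distinct in some finite quotient, and conjugacy separability asks the same of conjugacy classes. For a finitely generated group $G$, the order of the quotient needed for words of length at most $n$ is measured by the residual finiteness growth $\mathrm{RF}_G(n)$ of Bou-Rabee [3] and by the conjugacy separability growth $\mathrm{Conj}_G(n)$ of Lawton, Louder and McReynolds [20]. We refer to [8] for a survey.

Most of what is known about $\mathrm{Conj}_G$ concerns particular classes of groups. It is polylogarithmic for virtually abelian groups [10], and it is equivalent to $n^3$ for the integral Heisenberg group [23]. For nilpotent groups that are not virtually abelian, Deré and Pengitore [9] proved the lower bound $n^3$ and a polynomial upper bound, and Deré and Vandeputte [11] recently made the upper bound explicit. Wreath products of abelian groups are treated in [12]. Beyond such classes, the available lower bounds come from the inequality $\mathrm{RF}_G\le \mathrm{Conj}_G$. For example, Bou-Rabee and McReynolds [4] showed that a linear group with polylogarithmic $\mathrm{RF}_G$ is virtually nilpotent.

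Our main result is that the cubic barrier has nothing to do with nilpotency, solvability or linearity.

**Theorem 1.** *Let $G$ be a finitely generated conjugacy separable group with no non-abelian free subgroup. If $\mathrm{Conj}_G(n)\preceq n^\alpha$ for some $\alpha<3$, then $G$ is virtually abelian.*

The theorem covers all amenable groups, all torsion groups and all groups satisfying a law. The Heisenberg group shows that the exponent cannot be improved. For groups containing a free subgroup we do not reach the exponent $3$, but a theorem of Bradford and Thom [5] leaves the following.

**Theorem 2.** *For every finitely generated conjugacy separable group $G$, the following are equivalent:*

1. *$G$ is virtually abelian;*
2. *$\mathrm{Conj}_G(n)\preceq(\log n)^k$ for some $k$;*
3. *$\mathrm{Conj}_G(n)\preceq n^\alpha$ for some $\alpha<3/2$.*

Theorem 1 excludes upper bounds, so it produces hard pairs at infinitely many scales. For the two main classes of solvable groups we obtain them at every scale, with no loss in the exponent.

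**Theorem 3.** *Let $G$ be a finitely generated conjugacy separable group that is virtually polycyclic or virtually metabelian, but not virtually abelian. Then $n^3\preceq \mathrm{Conj}_G(n)$.*

The main tool is the following statement, in which the degree of the polynomial is arbitrary.

**Theorem 4.** *Let $G$ be a finitely generated residually finite group with no non-abelian free subgroup. If $\mathrm{RF}_G$ is bounded by a polynomial, then $G$ has a nilpotent normal subgroup $F$ with $G/F$ virtually nilpotent.*

Section 3 shows that such a group is virtually solvable. This is the only step that uses the classification of finite simple groups. Section 4.1 completes the proof of Theorem 4. Section 4.2 shows that subcubic growth forces $F$ to be virtually abelian. Section 4.3 finds a second source of cubic growth, unrelated to the Heisenberg group: pairs of elements that can only be separated by two eigenvalues at once.

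Several ideas come from earlier work. The commutator trees and random sampling of Section 3 are adapted from constructions of short laws in [4, 5, 19, 26]. The additional difficulty here is to keep the resulting element non-trivial in an unknown group. The series used there is the one defining the nonsoluble length [17]. The pairs in Lemma 4.2.1 are those of [9, 23], and cosets of large powers of an element were used for wreath products in [12].

## 2 Preliminaries

### 2.1 Effective separability

Throughout, $G$ is generated by a finite symmetric set $S$, with word norm $\|\cdot\|$. We write ${}^xg=xgx^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Longer commutators are left-normed, and logarithms are to base $2$. Implied constants may depend on $G$, on $S$ and on elements that have been fixed.

For non-conjugate $g,h\in G$, let $\mathrm D(g,h)$ be the least order of a finite quotient in which they remain non-conjugate. Then $\mathrm{Conj}_G(n)$ is the maximum of $\mathrm D(g,h)$ over such pairs of norm at most $n$, and $\mathrm{RF}_G(n)$ is the maximum over the pairs with $h=1$. We write $f_1\preceq f_2$ if $f_1(n)\le Cf_2(Cn)$ for some $C$ and all large $n$.

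For a finitely generated subgroup $H\le G$ we have $\mathrm{RF}_H\preceq \mathrm{RF}_G$. There is no such inequality for $\mathrm{Conj}$, so non-conjugacy will always be verified in $G$ itself.

**Lemma 2.1.1.** *Suppose that $\mathrm{RF}_G(n)\preceq n^\alpha$, and let $0<\beta<1/\alpha$. There is a constant $m_0$ with the following property. Let $N\subset G$, and let $X$ be a finite quotient of least order in which some element of $N$ is non-trivial. If $N$ contains a non-trivial element of norm at most $|X|^\beta$, then $|X|\le m_0$.*

*Proof.* That element dies in every smaller quotient, so $|X|\le \mathrm{RF}_G(|X|^\beta)=O(|X|^{\alpha\beta})$. ∎

### 2.2 Short elements of normal subgroups

For $Y\subset G$, put $Y_r=\{{}^xy\mid y\in Y,\ \|x\|\le r\}$.

**Lemma 2.2.1.** *Let $N$ be the normal closure of $Y$, and let $\varphi:N\to X$ be an epimorphism onto a finite group with $G$-invariant kernel. If $|X|$ has at most $r$ prime factors, counted with multiplicity, then $\varphi(Y_r)$ generates $X$. In particular this holds for $r=\log|X|$.*

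*Proof.* The subgroups $\langle\varphi(Y_i)\rangle$ increase with $i$. If two consecutive ones agree, they are $S$-invariant and hence equal to $X$. ∎

A **monolith** is a finite group $P$ whose socle $\mathrm{soc}(P)$ is a single non-abelian minimal normal subgroup $U^s$. The simple group $U$ is its **type**. The socle has trivial centralizer, so $P\le \mathrm{Aut}(U)\wr \mathrm{Sym}(s)$. If $W$ is a non-abelian chief factor of a finite group $X$, then $X/C_X(W)$ is a monolith with socle $W$.

**Lemma 2.2.2.** *Let $N\lhd G$, and let $\pi:N\to Q$ be a homomorphism onto a monolith such that the elements of $N$ of norm at most $\Delta$ map onto $Q$. Let $h_1,\dots,h_r\in N$ have norm at most $\Delta'$ and non-trivial images. Then there is $h\in N$ with*
$$\pi(h)\ne1,\qquad \|h\|\le 8r^2(\Delta+\Delta'),$$
*which lies in every normal subgroup of $N$ containing one of the $h_i$. If $r=2^k$ and all $h_i$ are equal, then $h$ lies in the $k$-th derived subgroup of the normal closure of $h_1$.*

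*Proof.* The element $\pi(h_1)$ does not centralize the normal closure of $\pi(h_2)$, which contains the socle. So $\pi([h_1,{}^xh_2])\neq1$ for some $x\in N$ of norm at most $\Delta$. Repeat this along a binary tree of depth $\lceil\log r\rceil$. Each level turns a bound $\ell$ on the norm into $4\ell+4\Delta$. ∎

### 2.3 Modules over Laurent polynomials

Let $\Lambda=\mathbb Z[T^{\pm1}]$. Once $t\in G$ is chosen, every abelian normal section of $G$ is a $\Lambda$-module, with $T$ acting as conjugation by $t$.

The **eigenvalues** of $T$ on a finite $\Lambda$-module are the $\mu\in\overline{\mathbb F}_p^{\times}$, for any prime $p$, such that $\mathbb F_p(\mu)$, with $T$ acting as $\mu$, is a composition factor. We write $q(\mu)=|\mathbb F_p(\mu)|$, and $j(\mu)$ for the multiplicative order of $\mu$. We call $T$ **quasi-unipotent** on a module if some power of some $T^j-1$, with $j\geq 1$, annihilates it.

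A non-zero polynomial $f=\sum\epsilon_iT^i$ is **flat** if all $\epsilon_i\in\{0,\pm1\}$. For $z\in G$ we put
$$f*z=\prod_i {}^{t^i}z^{\epsilon_i},\qquad\text{so that}\qquad \|f*z\|\le(\deg f+1)(\|z\|+2\|t\|).$$
On abelian normal sections, $f*$ acts as $f(T)$.

**Lemma 2.3.1.**

(a) *For all large $J$ there is a flat polynomial of degree at most $J^5$ that is divisible by $(T^j-1)^J$ for every $j\le J$.*

(b) *There is a flat polynomial of degree at most $BJm^{o(1)}$ that annihilates every $\Lambda$-module of order at most $m$ whose eigenvalues have characteristic at most $B$ and order at most $J$.*

*Proof.* In both cases we take the difference of two of the $2^n$ polynomials of degree less than $n$ with coefficients in $\{0,1\}$.

(a) Record the derivatives of order less than $J$ modulo each $T^j-1$. There are at most $(n^J+1)^{J^3}$ outcomes, which is less than $2^n$ for $n=J^5$.

(b) There are at most $B\log m$ possible values of $q(\mu)$. By the divisor bound applied to $q(\mu)-1$, each gives at most $Jm^{o(1)}$ eigenvalues. Let $I$ be the product of the ideals $\mathfrak m^k$, where $k=\lfloor\log m\rfloor$ and $\mathfrak m$ runs over the corresponding maximal ideals. Then $I$ annihilates all the modules in question. Each $\mathfrak m$ is generated by two elements, so $|\Lambda/\mathfrak m^k|\le m^{k^2}$. Hence $\log|\Lambda/I|\le BJm^{o(1)}$, and we record residues modulo $I$. ∎

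**Lemma 2.3.2.** *If $T$ is not quasi-unipotent on a $\Lambda$-module $A$, then there is $e\ge1$ such that no product of flat polynomials in $T^e$ annihilates $A$.*

*Proof.* Modulo some minimal prime $\mathfrak p$ over the annihilator, the image $\lambda$ of $T$ has infinite order. The fraction field of $\Lambda/\mathfrak p$ then has an absolute value with $|\lambda|\neq1$. This is Kronecker's theorem if $\lambda$ is an algebraic number, and it is clear if $\lambda$ is transcendental over the prime field. Choose $e$ with $|\lambda^e|\notin[1/2,2]$. Then no flat polynomial vanishes at $\lambda^e$. ∎

The next lemma is the argument of Milnor and Wolf [22, 28]. We use freely that finitely generated virtually nilpotent groups are finitely presented.

**Lemma 2.3.3.** *Let $Q$ be a finitely generated virtually nilpotent group and $A$ a finitely generated $\mathbb Z[Q]$-module.*

(a) *If $\mathbb Z[t^{\pm1}]a$ is a finitely generated group for all $t\in Q$ and $a\in A$, then so is $A$.*

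(b) *If every $t\in Q$ is quasi-unipotent on every $\mathbb Z[t^{\pm1}]a$, then every extension of $A$ by $Q$ is virtually nilpotent.*

*Proof.* For (a), write $Q=E\langle t_1\rangle\cdots\langle t_h\rangle$ with $E$ finite, and apply the hypothesis $h$ times.

For (b), the group $A$ is finitely generated by (a), and all complex eigenvalues of elements of $Q$ are roots of unity. The finite index subgroup acting trivially on $A/3A$ and on the torsion of $A$ therefore acts unipotently. By Kolchin's theorem it stabilizes a finite series of $A$. ∎

## 3 Reduction to solvable groups

In this section we prove the following.

**Proposition 3.0.1.** *If $G$ has no non-abelian free subgroup and $\mathrm{RF}_G(n)\preceq n^\alpha$ for some $\alpha$, then $G$ is virtually solvable.*

Given a large monolithic quotient, we construct a short element that survives in it and dies in every smaller quotient.

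### 3.1 Finite simple groups

We write $\mathrm{diam}(X)$ for the largest diameter of a connected Cayley graph of $X$. The rank of a group of Lie type is that of the ambient algebraic group. We use the following facts, where $U$ is a non-abelian finite simple group.

- **(S1)** The order of $U$ is divisible by $4$, and $\mathrm{Out}(U)$ is solvable of order $O(\log|U|)$. There are $O(m)$ simple groups of order at most $m$. If $U$ is not alternating and has a proper subgroup of index $s$, then $\log|U|=O(\log^2s)$ [14, 18].
- **(S2)** $\mathrm{diam}(U)\le|U|^{o(1)}$ [6, Corollary 1.4], and $\mathrm{diam}(U^s)=O(s^3\,\mathrm{diam}(U)^2)$ [2].
- **(S3)** In a permutation group of degree $s$, the diameter [2] and the element orders (Landau) are at most $2^{O(\sqrt{s\log s})}$.
- **(S4)** Every element of $U$ is a product of $O(\log|U|)$ conjugates of any given non-trivial element [21].
- **(S5)** A solvable group of order $m$ has derived length $O(\log\log m)$ [13].

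**Lemma 3.1.1.** *Let $P,Q$ be monoliths of order at most $m$. Then $Q$, and every subgroup of $Q\times P$ containing $\mathrm{soc}(Q)\times\mathrm{soc}(P)$, has diameter at most $m^{o(1)}$.*

*Proof.* Schreier generators give $\mathrm{diam}(X)\le4\,\mathrm{diam}(N)\,\mathrm{diam}(X/N)$ for a proper non-trivial normal subgroup $N$ of $X$. The socles are covered by (S2). Modulo the socles we have subgroups of one or two groups $\mathrm{Out}(U)\wr\mathrm{Sym}(s)$. These are permutation groups of degree $O(\log m)$, so (S3) applies. ∎

**Definition 3.1.2.** A family of simple groups has **cost** at most $\kappa$ if there are pairs $(j_i,n_i)$ of positive integers such that:

- $\sum n_i\le\kappa$;
- each $j_i$ is at most $\kappa$, and is odd or a power of $2$;
- for each $U$ in the family there is an $i$ such that a proportion at least $1/n_i$ of the elements $x\in U$ satisfy $x^{j_i}=1$.

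Costs add under unions. The parity condition ensures that $x^{j_i}$ is not a law in any non-abelian simple group.

**Lemma 3.1.3.** *Among the simple groups of order less than $m$:*

(a) *those of order at most $B$ have cost at most $B$;*

(b) *the alternating groups have cost $(\log m)^{O(1)}$;*

(c) *the groups of Lie type of rank at least $r\ge3$ have cost at most $m^{1/r+o(1)}$.*

*Proof.* For (a), take $j=1$. For (b), note that for odd $j$ the $j$-cycles make up at least $1/j$ of both $\mathrm{Alt}(j)$ and $\mathrm{Alt}(j+1)$.

For (c), let the algebraic group have characteristic $p$, rank $k$ and dimension $d\ge k(k+2)$. Let $q$ be the absolute value of the eigenvalues of the Frobenius map. The order formulas give $|U|=O(q^d)$ and $q^d=O(m\log m)$. By Steinberg's theorem [7, Theorem 6.6.1], $U$ has $q^{d-k}$ elements of $p$-power order. Their orders divide a power of $p$ smaller than $pd$.

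So we take one pair for each $U$, with $j\le m^{1/d+o(1)}$ and $n=O(q^k)$. Summing over $q$ gives $m^{(k+1)/d+o(1)}$, where $(k+1)/d\le1/r$. Finally, only $O(\log m)$ Lie types occur. ∎

### 3.2 Quotients of bounded rank

The groups not covered by Lemma 3.1.3 are excluded by the absence of free subgroups.

**Lemma 3.2.1.** *Suppose that $G$ has no non-abelian free subgroup, and fix $r$. There are only finitely many $U$ of Lie type and rank less than $r$ such that $G$ has a monolithic quotient with socle $U^s$, $s<r$.*

*Proof.* Suppose there are infinitely many. Below, "bounded" means bounded independently of $U$, and we discard finitely many $U$ whenever convenient.

Let $U$ be defined over the field of order $p^e$. Represent it on the adjoint Lie algebra, in a Chevalley basis. The field automorphism $\phi$ raises matrix entries to the $p$-th power, and $\langle U,\phi\rangle$ has bounded index in $\mathrm{Aut}(U)$ [14, Theorem 2.5.1].

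The finite ring generated by $U$ has boundedly many simple quotients, which are permuted by $\langle U,\phi\rangle$. The group $U$ is non-trivial, hence faithful, in one of them. This quotient is $\mathcal B=\mathrm M_d(\mathbb F)$, with $\mathbb F$ a finite field and $d$ bounded, and we may assume that $d$ is constant. Thus $U$ spans $\mathcal B$ over $\mathbb F_p$. A subgroup of bounded index in $\mathrm{Aut}(U)$, containing $U$ with cyclic quotient, acts on $\mathcal B$ by ring automorphisms.

Let $G_0$ be the intersection of all subgroups of $G$ up to a suitable bounded index. It normalizes a simple factor $U$ of the socle and acts on it through the subgroup just described. Its image contains $U$. Hence $N=[G_0,G_0]$ has a $G_0$-equivariant epimorphism $\theta$ onto $U$.

We claim that there is a fixed finitely generated subgroup $H\le G$ with homomorphisms $\theta:H\to U$, for infinitely many $U$, such that:

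1. $\theta(H)$ spans $\mathcal B$ over $\mathbb F$;
2. every $\mathbb F$-subspace of $\mathcal B$ normalized by $\theta(H)$ is normalized by $U$;
3. $|\theta(H)|\to\infty$.

If $e$ is bounded for infinitely many $U$, then so is $|\mathrm{Out}(U)|$. A fixed finite index subgroup $H$ then maps onto each of these groups, and the claim holds.

So assume that $e\to\infty$. Write $N$ as the normal closure in $G_0$ of a finite set $Y$. Put $N_i=\langle Y_i\rangle$, where $Y_i$ is formed using a finite symmetric generating set of $G_0$. The $\mathbb F$-spans of the groups $\theta(N_i)$ increase with $i$. If two consecutive ones agree, they are $G_0$-invariant and so equal to $\mathcal B$. This gives property 1 for $N_i$ when $i\ge d^2$. The same argument for the conjugation operators in $\mathrm{End}_{\mathbb F}(\mathcal B)$ gives property 2 when $i\ge d^4$.

Let $\mathcal B_i$ be the $\mathbb F_p$-span of $\theta(N_i)$. For $i\ge d^2$ it spans $\mathcal B$ over $\mathbb F$, so it is a central simple algebra of dimension $d^2$ over the subfield $\mathbb F_i=\mathcal B_i\cap\mathbb F$. Hence $\mathcal B_{i+1}=\mathbb F_{i+1}\mathcal B_i$. The image of $\mathcal B_{i+1}$ under a generator of $G_0$ contains both $\mathcal B_i$ and $\mathbb F_{i+1}$. So $\mathcal B_{i+1}$ is $G_0$-invariant, and it equals $\mathcal B$. Therefore
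$$|\theta(N_{i+1})|\ge\dim_{\mathbb F_p}\mathcal B\ge\log_p|U|\ge e.$$
The claim follows with $H=N_{d^4+1}$.

An ultraproduct of the maps $\theta$ is a $d$-dimensional representation of $H$ over an algebraically closed field. By the Tits alternative [27] its image is virtually solvable. By the Lie–Kolchin–Mal'cev theorem, a finite index normal subgroup $H_0\lhd H$ is triangularizable in this representation. Since $H_0$ is finitely generated, $\theta(H_0)$ is triangularizable over $\overline{\mathbb F}_p$ for infinitely many $U$.

By property 1 and Clifford's theorem, $\theta(H_0)$ is then diagonalizable. Its $\mathbb F$-span is a commutative semisimple algebra of dimension at most $d$, which is normalized by $U$ by property 2. This algebra has at most $d!$ automorphisms over $\mathbb F$, so $U$ centralizes it. Thus $\theta(H_0)\le Z(U)=1$, contradicting property 3. ∎

### 3.3 Killing the smaller quotients

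Fix a monolithic quotient $Q$ of $G$, of order $m$. Call $y\in G$ **admissible** if its image in $Q$ is a non-trivial element of $\mathrm{soc}(Q)$.

**Lemma 3.3.1.** *There is $D=m^{o(1)}$ with $D\ge\mathrm{diam}(Q)$ and the following property. Let $y$ be admissible, and let $\mathcal U$ be a family of cost at most $\kappa$. Then the normal closure of $y$ contains an admissible $y'$ with*
$$\|y'\|\le\kappa^3(\log m)^{O(1)}(\|y\|+D)$$
*which is trivial in every monolithic quotient $P$ of $G$ such that $|P|<m$, the type of $P$ lies in $\mathcal U$, and $y$ maps into $\mathrm{soc}(P)$.*

*Proof.* Let $N$ be the normal closure of $y$. We need only consider those $P$ in which $y$ is non-trivial. Let $\Gamma$ be the image of $G$ in $Q\times P$.

The group $Q$ is not a quotient of $P$, because $|P|<|Q|$. Nor does $G\to P$ factor through $Q$, because $y$ dies in every proper quotient of $Q$. So the kernel of each of the two maps has non-trivial image under the other, and $\Gamma$ contains $L=\mathrm{soc}(Q)\times\mathrm{soc}(P)$.

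Let $C\subset L$ be the $\Gamma$-conjugacy class of $y$. Each simple factor of $L$ contains a non-trivial commutator $[c,x]\in CC^{-1}$, with $c\in C$ and $x$ in that factor. By (S4), every element of $L$ is a product of $O(\log m)$ elements of $C^{\pm1}$.

Let $\psi\in\ell^2(L)$ have mean zero. Write each $g\in L$ as such a product, conjugate it by a uniformly random element of $\Gamma$, and apply the Cauchy–Schwarz inequality. This gives
$$2\|\psi\|_2^2=\mathbb E_{g\in L}\|g\psi-\psi\|_2^2\le O(\log^2m)\,\mathbb E_{c\in C}\|c\psi-\psi\|_2^2.\tag{1}$$

The lazy simple random walk on $\Gamma$ has spectral gap $\gg\mathrm{diam}(\Gamma)^{-2}$. Let $x$ be the position of the lazy walk on $G$ after $D$ steps. By Lemma 3.1.1 we can choose $D=m^{o(1)}$ such that $x$ takes every value in every $\Gamma$ with at least half the uniform probability.

Now take the walk on $N$ whose steps are $1$, ${}^xy$ and ${}^xy^{-1}$, with probabilities $\frac12,\frac14,\frac14$. By (1), its image in $L$ has spectral gap $\gg(\log m)^{-2}$. After $O(\log^3m)$ steps we obtain a probability measure $\nu$ on $N$, supported on elements of norm at most
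$$\Delta=O(\log^3m)(\|y\|+D).$$
Its image in each $L$ is pointwise between $\frac12$ and $\frac32$ times the uniform measure.

Let $\pi:N\to U_0$ be the projection onto one simple factor of $\mathrm{soc}(Q)$. Let $\rho:N\to U$ range over the projections onto the simple factors of all the groups $\mathrm{soc}(P)$. There are $2^{O(\log^2m)}$ maps $\rho$, since $P\le\mathrm{Aut}(U)\wr\mathrm{Sym}(s)$ and $G$ is finitely generated. Conditionally on any value of $\pi(g)$, the element $\rho(g)$ takes each value with at least a third of the uniform probability.

For each pair $(j_i,n_i)$ choose $\tau_i\in U_0$ with $\tau_i^{j_i}\ne1$. Sample $n_i\cdot O(\log^2m)$ independent elements $g$ from $\nu$ conditioned on $\pi(g)=\tau_i$, and form the powers $g^{j_i}$. All these powers are non-trivial under $\pi$. By the union bound, with positive probability every $\rho$ kills at least one of them. Lemma 2.2.2, applied to $\pi$ and these powers, gives $y'$. ∎

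*Proof of Proposition 3.0.1.* Fix $r>\max(3\alpha,3)$. Suppose first that $G$ has monolithic quotients $Q$ of arbitrarily large order $m$.

For a quotient $X$ of order less than $m$, let $R_0$ be its solvable radical. Define inductively $L_{i+1}/R_i=\mathrm{soc}(X/R_i)$, and let $R_{i+1}/L_{i+1}$ be the solvable radical of $X/L_{i+1}$.

Suppose that $L_{i+1}/R_i$ has $s$ simple factors. By (S1), $4^s$ divides $|X/R_i|$, and $X/R_{i+1}$ is a section of $\mathrm{Sym}(s)$. So the $2$-adic valuation of $|X/R_i|$ at least halves at each step, and $R_\lambda=X$ for $\lambda=\lceil\log\log m\rceil$.

Every non-abelian composition factor $U$ of $X/R_1$ is a section of $\mathrm{Sym}(s)$ with $s\le\log m$. It has a proper subgroup of index at most $s$: in a minimal subgroup of $\mathrm{Sym}(s)$ mapping onto $U$, take the stabilizer of a moved point. By (S1) and Lemma 3.1.3, these groups $U$ form a family of cost $2^{O((\log\log m)^2)}$.

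Next consider the type $U$ of an arbitrary monolithic quotient of order less than $m$. If $|U|>m^{1/r}$, the socle has fewer than $r$ factors. By Lemma 3.2.1, for large $m$ the group $U$ is then alternating, or of Lie type and rank at least $r$. So all these types together have cost at most $m^{1/r+o(1)}$.

Start with an admissible $y$ of norm at most $D$. Suppose that $y$ maps into $R_i$ for every $X$, where $i\geq1$. We replace $y$ twice by an admissible element of its normal closure.

- By (S5) and Lemma 2.2.2, we can arrange that $y$ maps into $L_i$ for every $X$. The new norm is at most $(\log m)^{O(1)}(\|y\|+D)$.
- Now $y$ maps into the socle of $X/C_X(W)$ for each minimal normal subgroup $W$ of $X/R_{i-1}$. By Lemma 3.3.1 we can make it trivial in all these monoliths, so that it maps into $R_{i-1}$ for every $X$.

Do this for $i=\lambda,\dots,1$, and apply the first step once more to kill $R_0$. The rounds with $i\ge2$ together contribute a factor $2^{O((\log\log m)^3)}=m^{o(1)}$. We obtain an admissible element of norm at most $m^{3/r+o(1)}$ that dies in every quotient of order less than $m$. Hence $m\le m^{3\alpha/r+o(1)}$, which is false for large $m$.

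So $G$ has only finitely many monolithic quotients. Let $G_0$ be the intersection of their kernels. In every finite quotient of $G$, its image centralizes all non-abelian chief factors and is therefore solvable.

Suppose that $G_0^{(i)}\ne1$ for all $i$, and let $X$ be a smallest finite quotient of $G$ in which $G_0^{(i)}$ survives. By (S5) we have $i=O(\log\log|X|)$, so $|X|\to\infty$ with $i$. If a normal subgroup of $X$ is normally generated by $Y$, then by Lemma 2.2.1 its derived subgroup is normally generated by the commutators $[y,y']$ with $y\in Y$ and $y'\in Y_{\log|X|}$. By induction, $G_0^{(i)}$ contains a non-trivial element of norm $O(4^i\log|X|)=(\log|X|)^{O(1)}$. This contradicts Lemma 2.1.1. ∎

## 4 Solvable groups

### 4.1 The Fitting subgroup

The next lemma follows from Suprunenko's description of solvable linear groups. We include the argument.

**Lemma 4.1.1.** *Let $X$ be a finite solvable group acting faithfully and irreducibly on an $\mathbb F_p$-space of order at most $m$. Then $X$ has an abelian normal subgroup $B$ such that all elements of $X/B$ have order at most $m^{o(1)}$.*

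*Proof.* Over $\overline{\mathbb F}_p$ the module is a sum of Galois conjugate irreducible modules, each of which is faithful. So $X\le H\wr\mathrm{Sym}(b)$, where $H\le\mathrm{GL}_a(\overline{\mathbb F}_p)$ is finite, solvable and primitive, and $ab\le\log m$. Every abelian normal subgroup of $H$ is scalar.

Let $Z=Z(H)$, and let $E/Z$ be a maximal abelian normal subgroup of $H/Z$. Then $Z(E)=Z$. Coset representatives of $Z$ in $E$ are eigenvectors for conjugation by $E$, with distinct characters, so $|E/Z|\le a^2$.

Maximality gives $C_H(E)=Z$, so $H/Z$ embeds in the group of automorphisms of $E$ fixing $Z$ pointwise. Modulo the cyclic group $Z$, the group $E$ needs at most $2\log a$ generators, and each has at most $a^4$ possible images. Hence $|H/Z|\le a^{8\log a}$. Take $B=X\cap Z^b$ and use Landau's bound for $\mathrm{Sym}(b)$. ∎

*Proof of Theorem 4.* Let $\mathrm{RF}_G(n)\preceq n^\alpha$. By Proposition 3.0.1 we may pass to a solvable normal subgroup of finite index, since the subgroup $F$ constructed below is characteristic in it. So let $G$ be solvable of derived length $d$, and let $F$ be the product of its nilpotent normal subgroups.

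It suffices to show that $G/F$ is virtually nilpotent. Then $F$ is the normal closure of a finite set, and is nilpotent by Fitting's theorem.

Suppose that $G/F$ is not virtually nilpotent. Using the derived series, choose a quotient $\Gamma$ of $G/F$ that is not virtually nilpotent but has an abelian normal subgroup $A$ with $\Gamma/A$ virtually nilpotent. By Lemmas 2.3.3 and 2.3.2, there are $x,t\in G$ such that $x$ maps to an element $a\in A$ that is not annihilated by any product of flat polynomials in $T$.

Fix $K$ with $\log K>2\alpha$, and let $m$ be large. Choose $J=m^{o(1)}$ exceeding both $K!$ and the bound in Lemma 4.1.1. Take $f$ from Lemma 2.3.1(a), and let $y$ be the result of applying $f*$ to $x$ a total of $d+1$ times. Then $\|y\|\le m^{o(1)}$. The image of $y$ in $\Gamma$ is $f(T)^{d+1}a\ne0$, so $y\notin F$. We obtain a contradiction by showing that the normal closure $M$ of $y$ is nilpotent.

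Suppose that a quotient $\bar X$ of $G$ has an abelian normal subgroup $B$ containing $t^j$ for some $j\le J$. Then $t^j$ centralizes each of the $d+1$ abelian factors of the series
$$\bar X\ge\bar X^{(1)}B\ge\dots\ge\bar X^{(d)}B=B\ge1.$$
So $f(T)$ annihilates each factor, and $y$ is trivial in $\bar X$.

Consequently, in every quotient $X$ of order at most $m$, the group $M$ centralizes all chief factors and all normal sections of order at most $K$. Group the factors of a chief series greedily into blocks, each of which is a single chief factor or has order at most $K$. Two consecutive blocks together have order greater than $K$. So the image of $M$ in $X$ has nilpotency class at most
$$c=\lfloor2\log m/\log K\rfloor+1.$$

If $\gamma_{c+1}(M)\ne1$, let $X$ be a smallest quotient in which it survives. Then $|X|>m$. By Lemma 2.2.1, some commutator of weight $c+1$ in elements of $\{y\}_{\log|X|}$ is non-trivial in $X$. Its norm is at most
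$$2^{c+2}(\|y\|+2\log|X|)\le|X|^{2/\log K+o(1)}.$$
This contradicts Lemma 2.1.1. ∎

### 4.2 Commutators in the Fitting subgroup

In this subsection, $F\lhd G$ is nilpotent of class $c\ge2$ and $G/F$ is virtually nilpotent. We write $F$ as the normal closure of a finite set $Y$, and put $Z=\gamma_c(F)$.

**Lemma 4.2.1.** *Let $z=[a,b]$ with $a\in\gamma_{c-1}(F)$ and $b\in F$. For all sufficiently large primes $p$ with $z\notin Z^p$, the elements $a^p$ and $a^pz$ are not conjugate in $G$, and $\mathrm D(a^p,a^pz)\ge p^3$.*

*Proof.* The class of $a$ generates a cyclic $\mathbb Z[G/F]$-submodule of $\gamma_{c-1}(F)/Z$. This module is Noetherian [16], so it has no $p$-torsion for large $p$. If ${}^ga^p=a^pz$, it follows that ${}^ga=az'$ with $z'\in Z$, and then $z=z'^p$. This proves the first assertion.

In a quotient of order less than $p^3$, the nilpotent group $\langle a,b\rangle$ has an abelian Sylow $p$-subgroup. So $z$ has order prime to $p$ there, say $z=z^{pe}$. Then $b^{-e}$ conjugates $a^p$ to $a^pz$. ∎

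This lemma gives nothing when $Z$ is, for instance, an infinite $2$-group. Such cases are handled by counting eigenvalues, and the same exponent appears.

**Proposition 4.2.2.** *If $\mathrm{Conj}_G(n)\preceq n^\alpha$ with $\alpha<3$, then $Z$ is finite. Consequently $F$ has an abelian subgroup of finite index that is normal in $G$.*

*Proof.* The second statement follows from the first by induction on $c$, after intersecting $F$ with a finite index normal subgroup of $G$ that meets $Z$ trivially.

The pairs in Lemma 4.2.1 have norm $O(p)$. As $\alpha<3$, we obtain:

$(\ast)$ *each $z=[a,b]$ as in Lemma 4.2.1 lies in $Z^p$ for all large primes $p$.*

It therefore suffices to show that $Z$ is finitely generated.

*Step 1: only small primes matter.* Let $X$ be a quotient of order at most $m$, and let $\Pi$ be the Sylow $p$-subgroup of the image of $F$. Fix $r$. If $|\Pi|\le p^r$, then $\Pi$ is generated by the image of $Y_r$. So $\gamma_c(\Pi)$ is generated by the images of a finite set of commutators depending only on $r$. For $p$ large in terms of $r$, statement $(\ast)$ gives $\gamma_c(\Pi)=\gamma_c(\Pi)^p$, and so $\gamma_c(\Pi)=1$. Since $r$ is arbitrary,
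$$\gamma_c(\Pi)\ne1\quad\Longrightarrow\quad p\le m^{o(1)}.\tag{2}$$

Fix $t\in G$, and consider the graded Lie ring $\mathfrak l=\bigoplus\mathfrak l_i$, where $\mathfrak l_i=\gamma_i(\Pi)/\gamma_{i+1}(\Pi)$. Extend scalars to an unramified extension of $\mathbb Z_p$ containing enough roots of unity. Then $\mathfrak l$ splits into eigenspaces for the $p'$-part of $T$. They are indexed by the eigenvalues of $T$, and eigenvalues multiply under the bracket.

The field generated by the eigenvalues on $\mathfrak l_i$ has at most $|\mathfrak l_i|$ elements. Since $F$ acts trivially on $\mathfrak l$, every eigenvalue $\mu$ satisfies $j(\mu)|\Pi|\le m$. As $j(\mu)<q(\mu)$, we get
$$q(\mu)^2\le|\Pi|\quad\Longrightarrow\quad j(\mu)\le m^{1/3}.\tag{3}$$

*Step 2: if $c=2$, a fixed flat polynomial $f_0$ annihilates $Z$.* An eigenvalue $\nu$ on $\mathfrak l_2$ is a product of two eigenvalues on $\mathfrak l_1$. Hence $q(\nu)^2\le|\mathfrak l_1||\mathfrak l_2|=|\Pi|$. By (2), (3) and Lemma 2.3.1(b), there is a flat $f_0$ of degree at most $m^{1/3+o(1)}$ that annihilates the image of $Z$ in every quotient of order at most $m$.

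If $f_0(T)Z\neq1$, let $X$ be a smallest quotient in which this subgroup survives, so that $|X|>m$. For some commutator $z$ of two elements of $Y_{\log|X|}$, the element $f_0*z$ is non-trivial in $X$. It has norm at most $|X|^{1/3+o(1)}$. For large $m$ this contradicts Lemma 2.1.1, since $\alpha<3$.

Fix one such $f_0$. From now on, when $c=2$, every eigenvalue $\nu$ on $\mathfrak l_2$ satisfies $q(\nu)\le p^{\deg f_0}=m^{o(1)}$.

*Step 3: eigenvalues in a non-zero bracket.* Let $x_1,\dots,x_c$ be eigenvectors of degree one, with eigenvalues $\mu_1,\dots,\mu_c$, such that $[x_1,\dots,x_c]\ne0$. We claim that $j(\mu_i)\le m^{1/3+o(1)}$ for all $i$.

Suppose that $c\ge3$. If $i\ge3$, then $\mu_i$ is the ratio of the eigenvalues of $[x_1,\dots,x_i]$ and $[x_1,\dots,x_{i-1}]$. For $i=1$, the Jacobi identity shows that $[x_2,x_3]\ne0$ or $[x_1,x_3]\ne0$. Accordingly we write
$$\mu_1=\frac{\mu_1\mu_2\mu_3}{\mu_2\mu_3}\qquad\text{or}\qquad\mu_1=\frac{(\mu_1\mu_2)(\mu_1\mu_3)}{\mu_1\mu_2\mu_3}.$$
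The case $i=2$ is symmetric. So $\mu_i$ always lies in the field generated by the eigenvalues in degrees at least $2$. Thus $q(\mu_i)$ is bounded by both $|\gamma_2(\Pi)|$ and $|\mathfrak l_1|$, and (3) applies.

Suppose that $c=2$, and put $\nu=\mu_1\mu_2$. If $\mu_1$ and $\mu_2$ are not Galois conjugate, then
$$q(\mu_i)^2\le q(\mu_1)q(\mu_2)q(\nu)\le|\Pi|,$$
and (3) applies again. Otherwise they have the same $q$ and $j$. After possibly interchanging them, $\mu_2=\mu_1^{p^e}$ with $p^e\le\sqrt q$. Then $\mu_1^{1+p^e}=\nu$, so $j\le2\sqrt q\,q(\nu)\le\sqrt q\,m^{o(1)}$ by Step 2. Together with $qj\le m$, this gives $j^3\le m^{1+o(1)}$.

*Step 4: conclusion.* The commutator of weight $c$ defines a multilinear map $\omega:M^c\to Z$, where $M=F/[F,F]$, and its values generate $Z$. Let $M^0$ be the $G$-submodule of those elements that make $\omega$ vanish whenever they occupy any one of its slots. Define $\mathfrak l^0\subset\mathfrak l_1$ in the same way.

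Step 3 bounds the orders of all eigenvalues on $\mathfrak l_1/\mathfrak l^0$. By (2) and Lemma 2.3.1(b), there is a flat $f$ of degree at most $m^{1/3+o(1)}$ such that all the elements
$$[x_1,\dots,f*x_i,\dots,x_c],\qquad x_1,\dots,x_c\in F,\quad1\le i\le c,$$
die in every quotient of order at most $m$.

Suppose that one of these elements is non-trivial, and let $X$ be a smallest quotient in which one survives. By multilinearity, one survives with all $x_k\in Y_{\log|X|}$. Its norm is at most $|X|^{1/3+o(1)}$, which contradicts Lemma 2.1.1 for large $m$.

Thus every $t\in G$ satisfies a flat polynomial on $M/M^0$. The extreme coefficients of a flat polynomial are $\pm1$, so $M/M^0$ is a finitely generated group by Lemma 2.3.3(a). Hence $Z$ is finitely generated. ∎

### 4.3 Metabelian groups

We use Schinzel's primitive divisor theorem [25]: if $\lambda$ is a non-zero algebraic number that is not a root of unity, then for all large $N$ there is a prime ideal modulo which $\lambda$ has order exactly $N$.

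**Lemma 4.3.1.** *Let $\mathcal O$ be a finitely generated commutative domain, and let $\lambda\in\mathcal O^\times$ have infinite order. There is a prime $p_0$ such that, for all large $N$ prime to $p_0$, the element $\lambda$ has order exactly $N$ modulo some maximal ideal of $\mathcal O$.*

*Proof.* Let $\mathcal O_0$ be the subring generated by $\lambda^{\pm1}$. There is a non-zero $\delta\in\mathcal O_0$ such that every homomorphism $\mathcal O_0\to\overline{\mathbb F}_p$ not killing $\delta$ extends to $\mathcal O$ [1, Proposition 5.23].

If $\lambda$ is an algebraic number, use Schinzel's theorem. The prime ideal it gives has norm greater than $N$, so it does not divide $\delta$ for large $N$.

Otherwise $\lambda$ is transcendental over the prime field. Take $p_0$ such that $\delta$ is a non-zero Laurent polynomial modulo $p_0$, and send $\lambda$ to a primitive $N$-th root of unity in $\overline{\mathbb F}_{p_0}$. ∎

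**Proposition 4.3.2.** *Let $G$ be conjugacy separable. Let $A\le G_0$ be normal subgroups of $G$, with $A$ and $G_0/A$ abelian and $[G:G_0]$ finite. If some $t\in G_0$ is not quasi-unipotent on $A$, then $n^3\preceq\mathrm{Conj}_G(n)$.*

*Proof.* Let $G_0/A$ be generated by $d$ elements. Then $A$ is a finitely generated module over $R=\mathbb Z[G_0/A]$, and we write it additively. Modulo some minimal prime over its annihilator, $T$ has infinite order. Apply Lemma 4.3.1 to this quotient of $R$. Fix a prime $u\ne p_0$, and put $K=u^{d+1}$.

Let $\ell$ be a large prime, and put $k=K\ell$. For $1\le i\le d+1$, choose a maximal ideal $\mathfrak m_i\supset\mathrm{Ann}(A)$ modulo which $T$ has order $u^i\ell$. Its residue characteristic is different from $u$. By Nakayama's lemma, some $a_i$ from a fixed finite generating set of the module $A$ is non-zero in $A/\mathfrak m_iA$.

With $\Phi_n$ denoting the cyclotomic polynomials, put
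$$e_i(x)=\frac{u\,(x^K-1)}{\Phi_{u^i}(x)},\qquad b_\sigma=\sum_{i=1}^{d+1}T^{K\sigma_i}\,e_i(T^\ell)\,a_i\quad\text{for }\sigma\in\{0,\dots,\ell-1\}^{d+1}.$$
Each $b_\sigma$ is a bounded sum of conjugates of generators by powers $t^{O(\ell)}$. So the elements $b_\sigma t^k$ have norm $O(\ell)$.

*They are not all conjugate in $G$.* Modulo $\mathfrak m_i$, the element $T^\ell$ has order $u^i$. Hence $e_i(T^\ell)$ is non-zero, while $e_{i'}(T^\ell)$ vanishes for $i'\ne i$. So $b_\sigma\equiv T^{K\sigma_i}c_i$ in $A/\mathfrak m_iA$, where $c_i\ne0$ does not depend on $\sigma$.

For $g\in G_0$ and $b\in A$ we have
$${}^g(bt^k)=\big({}^gb+(1+T+\dots+T^{k-1})[g,t]\big)\,t^k,$$
and $1+T+\dots+T^{k-1}$ lies in every $\mathfrak m_i$. So if $g$ conjugates $b_\sigma t^k$ to $b_{\sigma'}t^k$, then its image in $\prod_i(R/\mathfrak m_i)^\times$ is $(T^{K(\sigma_i'-\sigma_i)})_i$.

This tuple has order dividing $\ell$, and it determines $\sigma'$ from $\sigma$. The image of $G_0$ is a $d$-generated abelian group, so it has at most $\ell^d$ elements of order dividing $\ell$. Our $\ell^{d+1}$ elements therefore lie in at least $\ell$ conjugacy classes of $G_0$. Once $\ell>[G:G_0]$, two of them are not conjugate in $G$.

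*They are all conjugate in every quotient $X$ with $|X|<\ell^3$.* Let $W$ be the image of $A$ in $X$, and put $\bar W=W/(T^k-1)W$. Conjugating by powers of $t$ and by elements of $W$, we see that it suffices to show that $b_\sigma\in\langle T\rangle b_0$ in $\bar W$. This is clear if $T^K$ acts trivially on $\bar W$.

Otherwise $T^K$ has order $\ell$ on $\bar W$. Then $\ell$ divides $|X/W|$, so $|\bar W|<\ell^2$. The Sylow $\ell$-subgroup of $\bar W$ has order at most $\ell$, so it is fixed by $T^K$. By coprime action, $\bar W=C\oplus V$, where $T^K$ is trivial on $C$ and has order $\ell$ on every composition factor of $V$. Each such factor has more than $\ell$ elements, so $V$ is a single finite field.

If this field has characteristic $u$, then all $e_i(T^\ell)$ vanish on $V$. If not, $T^\ell$ is a simple root of $x^K-1$, and at most one $e_i(T^\ell)$ is non-zero on $V$. In either case there is an $i$ with $b_\sigma=T^{K\sigma_i}b_0$ in $V$. The same equation holds in $C$.

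Hence $\mathrm{Conj}_G(O(\ell))\ge\ell^3$ for all large primes $\ell$, and Bertrand's postulate finishes the proof. ∎

### 4.4 Proofs of the main results

*Proof of Theorem 1.* By Theorem 4 there is a nilpotent normal subgroup $A$ with $G/A$ virtually nilpotent. Choose it so that the Hirsch length of $G/A$ is minimal. By Proposition 4.2.2 we may assume that $A$ is abelian. It remains to show that $G/A$ is finite.

Suppose not. Let $Q_0=G_0/A$ be a torsion-free nilpotent normal subgroup of finite index in $G/A$, and let $Q_1$ be the last non-trivial term of its lower central series.

If every element of $Q_1$ were quasi-unipotent on $A$, then the preimage of $Q_1^j$ would be a nilpotent normal subgroup for a suitable $j\geq1$. This contradicts minimality. So some $t\in G_0$ with image in $Q_1$ is not quasi-unipotent on $A$. By Lemma 2.3.2, after replacing $t$ by a power, no flat polynomial annihilates $A$.

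Suppose that $Q_0$ is not abelian. Then the image of $t$ in $Q_0$ is central and lies in $[Q_0,Q_0]$. On a simple $Q_0$-module of order at most $m$, it acts as a scalar in the endomorphism field and has determinant $1$ over that field. So its order on the module is at most $\log m$.

Apply Lemma 2.3.1(a) with $J=\lfloor\log m\rfloor$. We obtain a flat $f$ of degree at most $(\log m)^5$ that annihilates the image of $A$ in every quotient of order at most $m$. Let $X$ be a smallest quotient in which $f(T)A$ survives, so that $|X|>m$. By Lemma 2.2.1, $f(T)A$ contains a non-trivial element of norm $(\log|X|)^{O(1)}$. This contradicts Lemma 2.1.1 for large $m$.

So $Q_0$ is abelian. Proposition 4.3.2 now gives $n^3\preceq\mathrm{Conj}_G(n)$, contrary to the hypothesis. ∎

*Proof of Theorem 2.* The implication 1 ⇒ 2 is in [10], and 2 ⇒ 3 is clear. Bradford and Thom [5] proved that a non-abelian free group has residual finiteness growth at least $n^{3/2}/(\log n)^{9/2+\varepsilon}$. So under condition 3 the group $G$ has no such subgroup, and Theorem 1 applies. ∎

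*Proof of Theorem 3.* Let $G$ be virtually polycyclic. By Mal'cev's theorem it has a finitely generated torsion-free nilpotent normal subgroup $F$ with $G/F$ virtually abelian. If $F$ is not abelian, then $Z$ is free abelian of finite rank. Lemma 4.2.1 then applies to a fixed $z\ne1$ for all large primes, and gives the cubic bound. If $F$ is abelian, then $G$ is virtually metabelian.

Now let $G_0$ be a metabelian normal subgroup of finite index, and put $A=[G_0,G_0]$. If some $t\in G_0$ is not quasi-unipotent on $A$, apply Proposition 4.3.2. Otherwise $G$ is virtually nilpotent by Lemma 2.3.3(b). Then Lemma 4.2.1 applies to a torsion-free nilpotent normal subgroup of finite index, which is not abelian. ∎

### 4.5 Sharpness

The integral Heisenberg group is polycyclic and metabelian, and its conjugacy separability growth is $n^3$; see [23] or [11, Theorem 2]. So the exponent in Theorems 1 and 3 is optimal.

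One might hope that polynomial growth of any degree characterizes virtually nilpotent groups among amenable ones. This is false. Let $L$ be a Linnik exponent, meaning that for every $N$ there is a prime $p\equiv1\pmod N$ with $p=O(N^L)$. One may take $L=5$ [29], and conjecturally any $L>1$.

**Proposition 4.5.1.** $n^3\preceq\mathrm{Conj}_{\mathbb Z\wr\mathbb Z}(n)\preceq n^{2L+1}$.

*Proof.* The lower bound is Theorem 3. Write $\mathbb Z\wr\mathbb Z=\Lambda\rtimes\langle t\rangle$. Elements with different exponents of $t$ are separated in a cyclic quotient of order $O(n)$. So consider non-conjugate elements $bt^k$ and $b't^k$ of norm at most $n$.

Put $K=|k|$ if $k\ne0$, and $K=10n$ if $k=0$. Then $b'\not\equiv T^ib$ modulo $T^K-1$ for every $i$. For $k\neq0$ this is the conjugacy criterion. For $k=0$ it holds because both supports lie in $[-n,n]$.

Applying Linnik's theorem to a multiple of $K$, choose a prime $p\equiv1\pmod K$ with $2n<p=O(n^L)$. The coefficients of $b'-T^ib$ modulo $T^K-1$ are at most $2n$ in absolute value, so the non-congruences persist modulo $p$.

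For each $K$-th root of unity $\chi\in\mathbb F_p$, the set $\{i\in\mathbb Z\mid b'(\chi)=\chi^ib(\chi)\}$ is empty or a residue class. These sets have empty intersection. By the Chinese remainder theorem, two of them are already disjoint. The corresponding homomorphism to $\mathbb F_p^2\rtimes\mathbb Z/K$ separates the two conjugacy classes, and its image has order at most $p^2K$. ∎

The upper bound is incompatible with the superexponential lower bound stated in [12] for wreath products with infinite base group. Under the conjecture on Linnik's exponent, it shows that the exponent $3$ is also attained by a group of exponential growth.

Between the exponents $3/2$ and $3$, only groups containing free subgroups remain undecided.

**Question.** Does Theorem 1 hold for every finitely generated group? In particular, does a non-abelian free group have at least cubic conjugacy separability growth?
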